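\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{proposition}{Proposition}
\newtheorem{aproposition}{Proposition}
\renewcommand{\theaproposition}{\Alph{aproposition}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Erd\H{o}s-Rogers functions and degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $f_{F,G}(n)$ for the minimum, over all $G$-free graphs on $n$ vertices, of the order of a largest induced $F$-free subgraph. We prove that every triangle-free graph $F$ of degeneracy $d\ge 2$ satisfies
\[ n^{\frac12-\frac3d-o(1)}\le f_{F,K_4}(n)=O\bigl(n^{\frac12-\frac{c}{d\log d}}\bigr), \]
where $c>0$ is an absolute constant. So the degeneracy alone determines the distance of the exponent from $1/2$, up to a logarithmic factor. Gishboliner, Janzer and Sudakov, answering two questions of Mubayi and Verstra\"ete, had placed this distance between $\Omega(1/|V(F)|)$ and $O(1/\sqrt d)$.

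The result extends to $f_{F,K_{2s}}(n)$ for every graph $F$ with clique number $s$, and it fails for $K_{2s-1}$. The upper bound comes from a random overlay of geometric graphs of Bollob\'as-Erd\H{o}s type.
\end{abstract}

\section{Introduction}

A set of vertices in a graph is \emph{$F$-free} if it spans no copy of $F$, induced or not. The Erd\H{o}s-Rogers function $f_{F,G}(n)$ is the minimum, over all $G$-free graphs on $n$ vertices, of the size of a largest $F$-free set. It was introduced for cliques by Erd\H{o}s and Rogers~\cite{ER}, and for general graphs it was first studied systematically by Mubayi and Verstra\"ete~\cite{MV} and by Balogh, Chen and Luo~\cite{BCL}. When $G=K_3$, the choice of $F$ hardly matters: for every triangle-free $F$ with an edge the exponent is $1/2$~\cite{MV}, and Morris, Sahasrabudhe and Verstra\"ete~\cite{MSV} showed that the order of magnitude is $\sqrt{n\log n}$.

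The first clique for which the exponent depends on $F$ is $G=K_4$. It equals $1/3$ when $F$ is an edge, by the theorem of Mattheus and Verstra\"ete~\cite{MaV}, and it equals $1/2$ when $F$ is $K_4$-free and contains a triangle (see~\cite{MSV}). Mubayi and Verstra\"ete~\cite[Problems 2 and 3]{MV} asked whether the exponent is less than $1/2$ for every triangle-free $F$, and whether it tends to $1/2$ for large complete bipartite graphs. Gishboliner, Janzer and Sudakov~\cite{GJS} answered both questions affirmatively. Recall that the \emph{degeneracy} of $F$ is the largest minimum degree of a subgraph of $F$. For a triangle-free graph $F$ with $t$ vertices and degeneracy $d$, their results give
\begin{equation}\label{old}
n^{\frac12-\frac{6}{\sqrt d}-o(1)}\le f_{F,K_4}(n)\le n^{\frac12-\frac1{8t-10}+o(1)}.
\end{equation}
The two sides of (\ref{old}) involve different parameters, so they do not say which graphs have exponent close to $1/2$. Upper bounds that do not deteriorate with $t$ were available only for very sparse $F$. For instance, the bound $n^{1/(3-2\alpha)+o(1)}$ of~\cite{BCL} requires $\mathrm{ex}(n,F)=O(n^{1+\alpha})$ with $\alpha<1/2$, which excludes every $F$ containing a quadrilateral. We show that the right parameter is the degeneracy.

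\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that every triangle-free graph $F$ of degeneracy $d\ge2$ satisfies
\[ n^{\frac12-\frac3d-o(1)}\le f_{F,K_4}(n)=O\bigl(n^{\frac12-\frac{c}{d\log d}}\bigr). \]
\end{theorem}

Thus the exponents of a sequence of triangle-free graphs tend to $1/2$ if and only if their degeneracies tend to infinity. In particular, one exponent below $1/2$ serves for all triangle-free graphs of a given maximum degree, and for all triangle-free planar graphs. For bipartite $F$, the Tur\'an number lies between $\Omega(n^{2-2/d})$ and $O(n^{2-1/(4d)})$~\cite{AKS}. So the exponent of $f_{F,K_4}(n)$ is near $1/2$ exactly when that of $\mathrm{ex}(n,F)$ is near $2$; the ``if'' direction was proved in~\cite{GJS}.

Combining Theorem~\ref{main} with the upper bound in (\ref{old}), which for complete bipartite graphs is due to~\cite{BCL}, we obtain the rate of convergence in~\cite[Problem 3]{MV}:
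\[ f_{K_{t,t},K_4}(n)=n^{\frac12-\Theta(1/t)}. \]
The term $3/d$ therefore has the best possible order. We do not settle the corresponding question for the upper bound.

\begin{problem}
Can the factor $\log d$ in Theorem~\ref{main} be removed?
\end{problem}

Theorem~\ref{main} is the case $s=k=2$ of the next two theorems.

\begin{theorem}\label{lower}
Let $s,k\ge2$ and $r=2^{k-1}s$. If $F$ contains $K_s$ and has degeneracy $d\ge2$, then
\[ f_{F,K_r}(n)\ge n^{\frac1k-\frac{r-1}{d}-o(1)}. \]
\end{theorem}

For $s=2$, the error term obtained in~\cite{GJS} is of order $d^{-1/2}$ when $k=2$ and of order $d^{-1/4}$ for larger fixed $k$.

\begin{theorem}\label{upper}
There is an absolute constant $c>0$ such that, for all $s\ge2$, every $K_{s+1}$-free graph $F$ of degeneracy $d\ge2$ satisfies
\[ f_{F,K_{2s}}(n)=O\bigl(n^{\frac12-\frac{c}{d\log d}}\bigr). \]
\end{theorem}

Hence, for fixed $s$ and all $F$ with clique number $s$, the exponent of $f_{F,K_{2s}}(n)$ is $1/2-d^{-1+o(1)}$ as $d\to\infty$. If a smaller clique is forbidden, then even graphs of bounded degree can have exponent arbitrarily close to $1/2$.

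\begin{proposition}\label{path}
Let $t\ge s\ge2$ and let $F$ be the $(s-1)$th power of a $t$-vertex path, so that $F$ has clique number $s$ and maximum degree at most $2s-2$. Then
\[ f_{F,K_{2s-1}}(n)=\Omega\bigl(n^{\frac12-\frac{s-1}{2t}}\bigr). \]
\end{proposition}

To see this, take a $K_{2s-1}$-free graph on $n$ vertices whose largest $F$-free set has size $m$. The common neighborhood of a $K_{s-1}$ is $K_s$-free, so it has at most $m$ vertices, and hence there are at most $n^{s-1}m^t$ copies of $F$. Keeping each vertex with probability $p=n^{-(s-1)/t}/m$ and deleting a vertex from each remaining copy gives $m\ge pn-1$, as required.

The upper bound in (\ref{old}) is proved, following Janzer and Sudakov~\cite{JS}, by gluing together blowups of $F$. The parts of a blowup are independent sets, so they cannot be larger than the bound being proved, and this is the source of the dependence on $|V(F)|$. We use instead a variant of the Bollob\'as-Erd\H{o}s graph~\cite{BE} from Ramsey-Tur\'an theory. It is polynomially larger than any of its $F$-free sets, and yet so dense that a very small random sample of its vertices contains $F$. Our results give nothing new when $F$ itself is a clique; see~\cite{BJS,JS,Su} for that problem.

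Throughout, logarithms are natural unless a base is shown, and implied constants may depend on $F$, $s$ and $k$.

\section{Proof of Theorem~\ref{lower}: Large $F$-free subsets}

As in~\cite{GJS}, we find the $F$-free set by random sampling, and we use the observation behind dependent random choice that few sets have a clique in their common neighborhood. The new step is an amortized count of embeddings. We embed one vertex at a time, and show that a vertex can have many possible images only if it destroys most of the cliques available to its later neighbors.

\begin{lemma}\label{sample}
Fix $\ell\ge2$ and a graph $H$ of minimum degree at least $d\ge2$. Let $G$ be an $n$-vertex graph in which every copy of $K_\ell$ has at most $m$ common neighbors and every $K_\ell$-free set has at most $m$ vertices. Then $G$ has an $H$-free set of size
\[ \Omega\Bigl(\frac{n^{1-2(\ell+1)/d}}{m\log^2n}\Bigr). \]
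\end{lemma}

\begin{proof}
We may assume that $n$ is large. Put $t=|V(H)|$, $h=\lceil d/2\rceil$ and $L=\log_2n$. For $T\subseteq V(G)$, let $\kappa(T)$ be the number of copies of $K_\ell$ in the common neighborhood of $T$, where the common neighborhood of $\emptyset$ is $V(G)$. Since each $K_\ell$ has at most $m$ common neighbors,
\begin{equation}\label{kappa}
\sum_{x\in V(G)}\kappa(T\cup\{x\})\le m\,\kappa(T).
\end{equation}
Call $T$ \emph{rich} if $\kappa(T)>0$. Subsets of rich sets are rich, and there are at most $n^\ell m^h$ rich sets of size $h$. Call an embedding $\varphi$ of $H$ in $G$ \emph{poor} if its image contains no rich set of size $h$. We claim that the number of poor embeddings is at most
\begin{equation}\label{poor}
\bigl(2t(L+1)m\bigr)^t\,n^{2(\ell+1)t/d}.
\end{equation}

Fix an ordering of $V(H)$. We reveal a poor embedding $\varphi$ one vertex at a time. For an unrevealed vertex $v$, let $T_v$ be the set of images of the neighbors of $v$ revealed so far. There are two kinds of steps.

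If $\kappa(T_v)=0$ for some unrevealed $v$, then we reveal the first such $v$. Its image lies in the common neighborhood of $T_v$, which is $K_\ell$-free, so there are at most $m$ possibilities. We give this step weight $0$.

Otherwise we call the step \emph{open}, and reveal the first unrevealed vertex $u$. The set $T_u$ is rich and $\varphi$ is poor, so $|T_u|\le h-1$ and $u$ has at least $d/2$ unrevealed neighbors. The weight of the step is the largest integer $w$ with $0\le w\le L$ such that
\[ \kappa(T_v\cup\{\varphi(u)\})\le2^{-w}\kappa(T_v)\quad\mbox{for every unrevealed neighbor $v$ of $u$.} \]
Given the earlier steps and $w$, there are at most $2^{w+1}tm$ possibilities for $\varphi(u)$. If $w=\lfloor L\rfloor$, this holds because $n\le 2^{w+1}$. If $w<\lfloor L\rfloor$, then some unrevealed neighbor $v$ has $\kappa(T_v\cup\{\varphi(u)\})>2^{-w-1}\kappa(T_v)>0$, and by (\ref{kappa}) each $v$ allows at most $2^{w+1}m$ such images.

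We now bound the total weight $W$ of all steps. Fix $v\in V(H)$, and consider the open steps that reveal a neighbor of $v$ while $v$ is unrevealed. Initially $\kappa(T_v)\le n^\ell$, this quantity never increases, and it is at least $1$ just before the last of these steps. So the weights of these steps sum to at most $\ell L+L$. Every open step is counted for at least $d/2$ vertices $v$, and therefore $W\le2(\ell+1)tL/d$. There are at most $(L+1)^t$ sequences of weights, and each arises from at most $(2tm)^t2^W$ poor embeddings. This proves (\ref{poor}).

Keep each vertex of $G$ independently with probability $p=n^{-2(\ell+1)/d}/(m\log^2n)$. The expected number of rich $h$-sets kept is at most $n^\ell(mp)^h\le1/n$. By (\ref{poor}), the expected number of poor embeddings whose image is kept is $o(1)$. Deleting one vertex from each of these sets and images leaves an $H$-free set of expected size $pn-o(1)$. As a single vertex is also $H$-free, the lemma follows.
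\end{proof}

{\bf Proof of Theorem~\ref{lower}.} Let $G$ be a $K_r$-free graph on $n$ vertices whose largest $F$-free set has size $f$. Let $H$ be a subgraph of $F$ of minimum degree $d$, so that every $H$-free set is $F$-free. For $1\le i\le k$, put $r_i=2^{i-1}s$ and let $n_i$ be the size of a largest $K_{r_i}$-free set in $G$. Then $n_k=n$, and $n_1\le f$ because $F$ contains $K_s$.

In a $K_{r_{i+1}}$-free graph, the common neighborhood of a $K_{r_i}$ is $K_{r_i}$-free. We may therefore apply Lemma~\ref{sample} to a largest $K_{r_{i+1}}$-free set, with $\ell=r_i$ and $m=n_i$, to get
\[ n_{i+1}\le f\,n_i\,n^{2(r_i+1)/d+o(1)}\qquad\mbox{for }1\le i<k. \]
Since $r_1+\dots+r_{k-1}=r-s$, these inequalities give $n\le f^kn^{2(r-s+k-1)/d+o(1)}$. Finally, $2(r-s+k-1)\le2(r+k-3)\le k(r-1)$, where the last inequality is equivalent to $(k-2)(r-3)\ge0$. \qed

\section{Proof of Theorem~\ref{upper}: A random overlay}

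From now on, $F$ is a $K_{s+1}$-free graph of degeneracy $d\ge2$ on the vertex set $[t]$, labelled so that each vertex has at most $d$ smaller neighbors. Our building block is the following graph, which is constructed in the next section.

\begin{theorem}\label{block}
There is a number $\gamma$ with $c_0/(d\log d)\le\gamma\le10^{-3}$, where $c_0>0$ is absolute, for which the following holds. For every large prime $q$ there is a graph $\Gamma$ on $N=\Theta(q^4)$ vertices, with its edges divided into \emph{inner} and \emph{outer} edges, such that:
\begin{center}
\begin{tabular}{lp{4.6in}}
$\mathrm{(i)}$ & $\Gamma$ is $K_{2s}$-free, and the outer edges form a $K_{s+1}$-free graph. \\
$\mathrm{(ii)}$ & Every vertex is in at most $N^{4/5}$ inner edges. \\
$\mathrm{(iii)}$ & Every set of at least $N^{1-4\gamma}$ vertices spans at least $N^{6/5}$ edge-disjoint copies of $F$. \\
$\mathrm{(iv)}$ & A uniformly random set of $\lceil N^\gamma\rceil$ vertices spans a copy of $F$ with probability $1-o(1)$.
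\end{tabular}
\end{center}
\end{theorem}

Take such a graph $\Gamma$ and set
\[ m=\lceil N^{1-2\gamma}\rceil,\qquad n=\lfloor N^{2-3\gamma}/2\rfloor,\qquad M=\lceil m\log^2n\rceil. \]
Note that $M\le N$ and $n\le N^2$. Let $\varphi_1,\dots,\varphi_M$ be independent uniformly random injections from $V(\Gamma)$ to $[n]$, and call their images $C_1,\dots,C_M$ \emph{clusters}. A pair of vertices is \emph{private} if it lies in exactly one cluster, which is then its \emph{owner}. Let $G_0$ be the graph on $[n]$ whose edges are the private pairs of the form $\varphi_i(e)$ with $e\in E(\Gamma)$. Such an edge is called inner if $e$ is inner. Random overlays of complete multipartite graphs were used in a similar way by Gowers and Janzer~\cite{GJ} and in~\cite{MSV}.

We say that two edges of $G_0$ \emph{conflict} in either of the following cases:
\begin{center}
\begin{tabular}{lp{4.6in}}
(C1) & They are $ux$ and $uy$, they have different owners, and $xy$ is an inner edge of $G_0$. \\
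(C2) & They lie in a copy of $K_4$ in $G_0$ whose six edges have six different owners.
\end{tabular}
\end{center}
Edges with the same owner never conflict. The next three lemmas show that removing conflicts destroys every $K_{2s}$, that each edge is in boundedly many conflicts, and that every $m$-set has many copies of $F$ to spare.

\begin{lemma}\label{cliques}
A subgraph of $G_0$ with no two conflicting edges is $K_{2s}$-free.
\end{lemma}

\begin{proof}
Suppose that $K$ is the vertex set of a $K_{2s}$ in such a subgraph. By (C2), among any four vertices of $K$ there are three in one cluster. So we may choose a cluster $C$ with $|K\cap C|\ge3$. Since edges are private, every other cluster contains at most one vertex of $K\cap C$.

Suppose that $K\setminus C$ contains two vertices $u$ and $v$. Choose distinct $x,y\in K\cap C$ outside the owner of $uv$. Then no three of $u,v,x,y$ lie in one cluster, which is impossible. Also $K\not\subseteq C$, since $\Gamma$ is $K_{2s}$-free. Hence $K\setminus C$ is a single vertex $u$. Now $|K\cap C|=2s-1\ge s+1$, so by (i) the set $K\cap C$ spans an inner edge $xy$. The edges $ux$ and $uy$ have different owners and therefore conflict, a contradiction.
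\end{proof}

\begin{lemma}\label{conflicts}
With probability $1-o(1)$, the following hold:
\begin{center}
\begin{tabular}{lp{4.6in}}
$\mathrm{(a)}$ & Every vertex lies in at most $N^{3\gamma/2}$ clusters. \\
$\mathrm{(b)}$ & Any two clusters share at most $N^{4\gamma}$ vertices. \\
$\mathrm{(c)}$ & Every edge of $G_0$ conflicts with at most $1400$ edges.
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The quantity in (a) is binomial with mean $MN/n=N^{\gamma+o(1)}$, and the quantity in (b) is hypergeometric with mean $N^2/n=O(N^{3\gamma})$. So (a) and (b) follow from the Chernoff bound and a union bound.

For (c), put $p=N^{-1+4\gamma}$. A cluster conditioned to avoid one or two given vertices contains any $j$ other given vertices with probability at most $(N/(n-2))^j\le p^j$.

We first treat (C1). Fix distinct vertices $u,x$, and expose the maps $\varphi_i$ for which $x\in C_i$. The other clusters remain independent, each conditioned to avoid $x$. We may assume that at most $N^{3\gamma/2}$ maps were exposed, as otherwise (a) fails. Let $Y$ be the set of $y\ne u$ such that $xy$ is the image of an inner edge under an exposed map. By (ii), $|Y|p\le N^{-1/5+6\gamma}$, and also $Mp\le N^{4\gamma}$. The probability that $25$ unexposed clusters contain $u$ and meet $Y$, or that some unexposed cluster contains $u$ and $25$ vertices of $Y$, is at most
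\[ (Mp\cdot|Y|p)^{25}+Mp\,(|Y|p)^{25}\le2N^{-5+250\gamma}=o(n^{-2}). \]
If $ux$ conflicts with $uy$ as in (C1), then $y\in Y$, and the owner of $uy$ does not contain $x$. So, outside the event just considered, there are at most $24^2$ such $y$.

Next we treat (C2). Fix distinct vertices $u,v$, and expose the clusters containing $u$ or $v$. Let $W$ be the union of the sets $C_i\cap C_j$ with $i\ne j$, $u\in C_i$ and $v\in C_j$. We may assume that $|W|\le N^{7\gamma}$, as otherwise (a) or (b) fails. The probability that five unexposed clusters each contain two vertices of $W$, or that some unexposed cluster contains six vertices of $W$, is at most
\[ \bigl(M(|W|p)^2\bigr)^5+M(|W|p)^6\le2N^{-5+110\gamma}=o(n^{-2}). \]
If $u,v,x,y$ form a $K_4$ as in (C2), then $x,y\in W$, and the owner of $xy$ contains neither $u$ nor $v$. So, outside this event, $uv$ lies in at most $4\binom52=40$ such copies of $K_4$.

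A union bound over pairs of vertices now shows that, with probability $1-o(1)$, every edge conflicts with at most $2\cdot24^2+5\cdot40<1400$ edges.
\end{proof}

Call a copy of $F$ in $G_0$ \emph{local} if all its edges have the same owner.

\begin{lemma}\label{copies}
With probability $1-o(1)$, every set $S\subseteq[n]$ of size $m$ spans at least $M/2$ edge-disjoint local copies of $F$.
\end{lemma}

\begin{proof}
Fix $S$. If $\varphi_i^{-1}(S)$ spans a copy of $F$ in $\Gamma$, take the first such copy in some fixed order, and let $A_i\subseteq S$ be the image of its vertex set. Otherwise $A_i$ is undefined. The size of $\varphi_i^{-1}(S)$ is hypergeometric with mean $mN/n\ge2N^\gamma$, and given its size this set is uniformly distributed. So by (iv), $A_i$ is defined with probability $1-o(1)$. By symmetry, conditional on being defined, $A_i$ is a uniformly random $t$-subset of $S$.

We expose the clusters once forwards and once backwards, in a variant of the random ordering argument of~\cite{MSV}. Let $P_i$ be the set of pairs in $S$ covered by $C_1,\dots,C_{i-1}$. Say that $i$ \emph{fails forwards} if $A_i$ is undefined, or if $|P_i|\le m^2N^{-\gamma/2}$ and $A_i$ contains a pair from $P_i$. Conditional on any outcome of $\varphi_1,\dots,\varphi_{i-1}$, this has probability at most some $\varepsilon=o(1)$. Hence the probability that at least $M/4$ indices fail forwards is at most $2^M\varepsilon^{M/4}\le e^{-M}$. Define failing backwards in the same way, using $C_{i+1},\dots,C_M$; the same bound applies. As $n^me^{-M}=o(1)$, with probability $1-o(1)$ every $S$ has at least $M/2$ indices that fail in neither direction. Assume that this holds, together with (a) and (b) of Lemma~\ref{conflicts}, and consider any $S$.

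Suppose first that $|S\cap C_j|<N^{1-4\gamma}$ for all $j$. By (a), the number of pairs in $S$ covered by clusters is at most
\[ \sum_{j=1}^M|S\cap C_j|^2\le N^{1-4\gamma}\cdot mN^{3\gamma/2}\le m^2N^{-\gamma/2}. \]
So if $i$ fails in neither direction, then $A_i$ is defined and all its pairs are private, and it spans a local copy of $F$ with owner $C_i$. These copies have different owners, so they are edge-disjoint.

Suppose instead that $|S\cap C_j|\ge N^{1-4\gamma}$ for some $j$. By (iii), $S$ spans at least $N^{6/5}$ edge-disjoint copies of $F$ in $\varphi_j(\Gamma)$. By (a) and (b), at most $N^{1+6\gamma}$ pairs in $C_j$ are not private. So at least $N^{6/5}-N^{1+6\gamma}\ge M$ of these copies are local copies in $G_0$.
\end{proof}

{\bf Proof of Theorem~\ref{upper}.} Fix an outcome for which the conclusions of Lemmas~\ref{conflicts} and~\ref{copies} hold. Mark each edge of $G_0$ independently with probability $1/2$, and let $G$ consist of the marked edges that conflict with no marked edge. By Lemma~\ref{cliques}, $G$ is $K_{2s}$-free.

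Define the \emph{support} of a local copy of $F$ to be the set of its edges together with all edges conflicting with them. Whether the copy lies in $G$ depends only on the marks on its support. No two edges of the copy conflict, so it lies in $G$ with probability at least $2^{-1401|E(F)|}$.

Let $S$ be a set of $m$ vertices, and take at least $M/2$ edge-disjoint local copies of $F$ in $S$. Each of their supports has at most $1401|E(F)|$ edges, and each edge lies in at most $1401$ of these supports. We can therefore greedily choose $\Omega(M)$ of the copies with pairwise disjoint supports. These lie in $G$ independently, so $S$ is $F$-free in $G$ with probability at most $e^{-\Omega(M)}=o(n^{-m})$. Hence there is a choice of $G$ in which no $m$-set is $F$-free, and
\[ f_{F,K_{2s}}(n)<m=O\bigl(n^{\frac{1-2\gamma}{2-3\gamma}}\bigr)=O\bigl(n^{\frac12-\frac\gamma4}\bigr). \]
The function $f_{F,K_{2s}}$ is nondecreasing and $n=\Theta(q^{8-12\gamma})$, so Bertrand's postulate extends this bound to all $n$. We may take $c=c_0/4$. \qed

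\section{Proof of Theorem~\ref{block}: The geometric graph}

In the graph of Bollob\'as and Erd\H{o}s~\cite{BE}, the vertices are vectors divided into two parts. Positively correlated vectors are joined across the parts, and nearly antipodal vectors are joined within a part. Fox, Loh and Zhao~\cite{FLZ} analyzed this graph quantitatively, and Balogh and Lenz~\cite{BL} used products of spheres to obtain cliques within the parts. We adapt these ideas to polynomially small densities. The point requiring care is that $\gamma$ must not depend on $t$.

Set
\[ \beta=\frac1{10^6d},\qquad K=\bigl\lceil\sqrt{40/\beta}\,\bigr\rceil,\qquad \gamma=\frac{\beta}{4000\log K}. \]
Then $\gamma$ satisfies the bounds in Theorem~\ref{block}. Given a large prime $q$, let $D$ be the largest multiple of $2^t$ with $K^D\le q$, so that $K^D=\Theta(q)$. Cut the cube $[-1,1]^D$ into $K^D$ equal subcubes, and let $X$ be the set of their centers. A uniformly random point of $X$ has independent symmetric coordinates, each of variance $v=(1-K^{-2})/3\ge1/4$.

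Divide the $D$ coordinates into $2^t$ \emph{blocks} of equal size, indexed by the subsets $B\subseteq[t]$. Write $\ip{x}{y}_B$ for the average of $x(c)y(c)$ over the coordinates $c$ in block $B$, and put $|x|_B^2=\ip{x}{x}_B$. The block $B$ \emph{separates} $i,j\in[t]$ if $B$ contains exactly one of them. It is \emph{flipped} for $x,x'\in X$ if $|x+x'|_B^2\le4\beta$. We say that $x$ and $x'$ are \emph{opposed} if there are distinct $i,j\in[t]$ such that at most $2^t/10$ of the blocks separating $i$ and $j$ are not flipped for $x,x'$.

For any two pairs in $[t]$, at least a quarter of the blocks separate both pairs. Since $1/4>2/10$,
\begin{equation}\label{share}
\mbox{any two opposed pairs have a common flipped block.}
\end{equation}

We use the following concentration inequality. If $A\subseteq[-1,1]^D$ has normalized volume $\mu>0$, then the points of the cube at Euclidean distance more than $\rho$ from $A$ have normalized volume at most $e^{-\rho^2/4}/\mu$. For the standard Gaussian measure this is a well-known inequality (see~\cite{Ma}). It passes to the cube because the uniform measure on $[-1,1]^D$ is a $1$-Lipschitz image of the Gaussian measure.

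\begin{lemma}\label{opposed}
For large $D$, every $A\subseteq X$ with $|A|\ge e^{-\beta D/200}|X|$ contains points $x_1,\dots,x_t$, not necessarily distinct, such that $x_i$ and $x_j$ are opposed whenever $i\ne j$.
\end{lemma}

\begin{proof}
Let $\widetilde A$ be the union of the subcubes centered at points of $A$, and let $\sigma_i$ be the symmetry of the cube that negates all coordinates in the blocks $B$ with $i\in B$. Put $\rho^2=\beta D/40$. For a uniformly random point $z$ of the cube, the probability that some $\sigma_iz$ is at distance more than $\rho$ from $\widetilde A$ is at most $te^{-\beta D/160+\beta D/200}<1$. So there are a point $z$ and $x_1,\dots,x_t\in A$ such that, for every $i$,
\[ \|x_i-\sigma_iz\|\le\rho+\sqrt D/K\le\sqrt{\beta D/10}. \]
On a block that separates $i$ and $j$, the vector $\sigma_iz+\sigma_jz$ vanishes. Summing over these blocks gives
\[ 2^{-t}\sum_{B\text{ separates }i,j}|x_i+x_j|_B^2\le\frac{\|(x_i-\sigma_iz)+(x_j-\sigma_jz)\|^2}{D}\le\frac{4\beta}{10}. \]
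Hence at most $2^t/10$ of them are not flipped for $x_i,x_j$.
\end{proof}

The next lemma will be used to embed $F$ greedily. Call a sequence $x_1,\dots,x_k$ in $X$ \emph{regular} if, for every block $B$, we have $\bigl||x_i|_B^2-v\bigr|\le3\beta$ for all $i$ and $|\ip{x_i}{x_j}_B|\le3\beta$ for all $i\ne j$.

\begin{lemma}\label{extend}
Let $D$ be large, let $x_1,\dots,x_k$ be regular with $0\le k<t$, and let $J\subseteq[k]$ have size at most $d$. With probability at least $\frac12e^{-128\beta^2dD}$, a uniformly random $y\in X$ is such that $x_1,\dots,x_k,y$ is regular and $\ip{y}{x_j}_B>\beta$ for all $j\in J$ and all blocks $B$.
\end{lemma}

\begin{proof}
Let $E\subseteq X$ be the set of such $y$, and put $a=2\beta v^{-2}\sum_{j\in J}x_j$. Every coordinate of $a$ has absolute value at most $32\beta d<1$, so
\[ g(y)=\prod_{c=1}^D\bigl(1+a(c)y(c)\bigr) \]
is the density of a probability measure $\nu$ with respect to the uniform measure on $X$. Under $\nu$ the coordinates are independent, and $y(c)$ has mean $va(c)$ and second moment $v$. Thus $|y|_B^2$ has mean $v$, and $\ip{y}{x_i}_B$ has mean
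\[ \frac{2\beta}{v}\sum_{j\in J}\ip{x_j}{x_i}_B. \]
By regularity, this is within $24\beta^2d<\beta/2$ of $2\beta$ if $i\in J$, and within the same distance of $0$ if $i\notin J$. Each of these boundedly many random variables is an average of $D/2^t$ independent variables in $[-1,1]$. By Chebyshev's inequality, with probability $1-o(1)$ all of them are within $\beta/2$ of their means. Hence $\nu(E)=1-o(1)$.

Regularity also gives $\|\sum_{j\in J}x_j\|^2\le(dv+3\beta d^2)D\le2dvD$. The average of $g^2$ over $X$ is therefore
\[ \prod_{c=1}^D\bigl(1+va(c)^2\bigr)\le e^{v\|a\|^2}\le e^{8\beta^2dD/v^2}\le e^{128\beta^2dD}. \]
By the Cauchy-Schwarz inequality, $\nu(E)^2\le e^{128\beta^2dD}|E|/|X|$, and the lemma follows.
\end{proof}

{\bf Proof of Theorem~\ref{block}.} Let $Z$ be the graph given by Proposition~\ref{gq} in the Appendix. The vertex set of $\Gamma$ is $[t]\times X\times V(Z)$, and we call the first coordinate of a vertex its \emph{part}. The edges are as follows:
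\begin{center}
\begin{tabular}{lp{4.4in}}
Outer: & $(i,x,z)$ is joined to $(j,y,z')$ if $ij\in E(F)$ and $\ip{x}{y}_B>\beta$ for every block $B$. \\
Inner: & $(i,x,z)$ is joined to $(i,x',z')$ if $x$ and $x'$ are opposed and $zz'\in E(Z)$.
\end{tabular}
\end{center}
We have $N=\Theta(q^4)=\Theta(K^{4D})$, and so
\begin{equation}\label{scale}
N^\gamma=\Theta\bigl(e^{\beta D/1000}\bigr).
\end{equation}

We first prove (i). Since $F$ is $K_{s+1}$-free, a clique of $\Gamma$ meets at most $s$ parts. In particular, the outer edges span no $K_{s+1}$. Since $Z$ is $K_{s+1}$-free, a clique has at most $s$ vertices in any one part. Suppose that a clique contains inner edges in two different parts, with vectors $x,x'$ and $y,y'$. By (\ref{share}), some block $B$ is flipped for both pairs. The four outer edges between the two inner edges then give
\[ 4\beta<\ip{x+x'}{y+y'}_B\le|x+x'|_B\,|y+y'|_B\le4\beta, \]
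which is absurd. So a clique has more than one vertex in at most one part, and its size is at most $s+(s-1)$.

For (ii), each vertex is in at most $|X|(q^2+q)=O(N^{3/4})$ inner edges.

For (iii), let $U$ be a set of at least $N^{1-4\gamma}$ vertices, and choose a part $i$ in which $U$ has density at least $N^{-4\gamma}$. For $x\in X$, put $U_x=\{z:(i,x,z)\in U\}$, and let $A$ be the set of $x$ with $|U_x|\ge\frac12N^{-4\gamma}|V(Z)|$. By averaging and (\ref{scale}),
\[ |A|\ge\tfrac12N^{-4\gamma}|X|\ge e^{-\beta D/200}|X|. \]
Take $x_1,\dots,x_t\in A$ as in Lemma~\ref{opposed}. As $\frac12N^{-4\gamma}\ge q^{-1/20}$, Proposition~\ref{gq} gives $\Omega(q^{4.9})$ edge-disjoint copies of $F$ in $Z$, each sending every $j\in[t]$ to some $z_j\in U_{x_j}$. Replacing $z_j$ by $(i,x_j,z_j)$ turns them into edge-disjoint copies of $F$ in $U$. There are more than $N^{6/5}=\Theta(q^{4.8})$ of these.

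For (iv), it suffices to consider $\lceil N^\gamma\rceil$ independent uniformly random vertices, since these are distinct with probability $1-o(1)$. Split them into $t$ batches of nearly equal size. We embed the vertices $1,\dots,t$ of $F$ in turn using outer edges, sending $j$ to a vertex of the $j$th batch that lies in part $j$, and keeping the sequence of chosen vectors regular. Apply Lemma~\ref{extend} with $J$ the set of smaller neighbors of $j$. Given the earlier choices, the vertices of the $j$th batch are suitable independently, each with probability at least
\[ \frac1{2t}e^{-128\beta^2dD}\ge\frac1{2t}e^{-\beta D/2000}=\Omega(N^{-\gamma/2}). \]
Each batch has $\Omega(N^\gamma)$ vertices, so all $t$ steps succeed with probability $1-o(1)$. \qed

\section{Appendix}

The graph $Z$ is obtained by placing random blowups of $F$ on the lines of a generalized quadrangle, as Dudek and R\"odl~\cite{DR} did for cliques. We need a partite version with many copies, so we include the proof.

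\begin{aproposition}\label{gq}
Let $s\ge2$ and let $F$ be a $K_{s+1}$-free graph on $[t]$ with at least one edge. For every large prime $q$ there is a $K_{s+1}$-free graph $Z$ with $Q=q^3+q^2+q+1$ vertices and maximum degree at most $q^2+q$ that has the following property. For any sets $U_1,\dots,U_t\subseteq V(Z)$, each of size at least $q^{-1/20}Q$, there are $\Omega(q^{4.9})$ edge-disjoint copies of $F$ in $Z$ in which every vertex $j$ is sent to $U_j$.
\end{aproposition}

\begin{proof}
Take a generalized quadrangle of order $(q,q)$; see~\cite{PT}. It has $Q$ points and $Q$ lines, with $q+1$ points on each line and $q+1$ lines through each point. Two points lie on at most one line, and every set of pairwise collinear points lies on a line. The second largest singular value of its incidence matrix is $\sqrt{2q}$.

Independently for each line, color its points uniformly at random with the elements of $[t]$. Join two points in $Z$ if they lie on a line on which their colors are adjacent in $F$. The degree bound is immediate. Every clique of $Z$ lies on a line, and its colors there form a clique of the same size in $F$, so $Z$ is $K_{s+1}$-free.

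Let $U$ be a set of $\mu Q$ points, where $\mu\ge q^{-1/20}$. The singular value bound gives
\[ \sum_{\ell}\bigl(|U\cap\ell|-\mu(q+1)\bigr)^2\le2q|U|, \]
where the sum is over all lines. So at most $8Q/(\mu q)=o(Q)$ lines contain fewer than $q^{0.95}/2$ points of $U$. Put $k=\lfloor q^{0.95}/(4t)\rfloor$ and fix $j\in[t]$. By the Chernoff bound, each of the other lines has fewer than $k$ points of $U$ of color $j$ with probability at most $\exp(-q^{0.9})$. The probability that this happens on at least $Q/(4t)$ of them is at most $2^Q\exp(-q^{0.9}Q/(4t))=o(2^{-Q})$. By a union bound, we can fix the colorings so that this occurs for no $U$ and no $j$.

Now let $U_1,\dots,U_t$ be given. At least $Q/2$ lines contain, for every $j$, a set of $k$ points of $U_j$ of color $j$. On such a line these $t$ sets are disjoint, and choosing one point from each gives $k^t$ copies of $F$ of the required kind. Each of these shares an edge with at most $|E(F)|k^{t-2}$ of them, counting itself, so at least $k^2/|E(F)|$ are pairwise edge-disjoint. Copies on different lines share no edges. In total we obtain $\Omega(Qk^2)=\Omega(q^{4.9})$ copies.
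\end{proof}

\end{document}
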